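\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\supp}{\operatorname{supp}}

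\begin{document}

\title{Endomorphisms of stable continuous-trace $C^*$-algebras\\ which need not preserve the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two homomorphisms between separable stable continuous-trace $C^*$-algebras are asymptotically unitarily equivalent if and only if they are homotopic through maps with the same spectral multiplicities. In a sharp stable range we classify them by a surjective invariant in twisted $K$-theory. We also find the optimal integer by which a prescribed multiplicity function must be multiplied in order to come from a homomorphism. As a by-product, the period-index bound of Antieau and Williams is attained in every dimension.
\end{abstract}

{\narrower\noindent 2020 Mathematics Subject Classification: 46L05, 46M20, 19L50\par}

\section{Introduction}

Phillips and Raeburn (\cite{PR}, see also \cite{RW}) showed that the spectrum-preserving automorphisms of a stable continuous-trace $C^*$-algebra with spectrum $X$ are classified, modulo inner ones, by $H^2(X;\Z)$. Hirshberg (\cite{H}) extended this to unital spectrum-preserving endomorphisms. Such a map $\alpha$ has a vector bundle of intertwiners $vect(\alpha)$, which determines it both up to homotopy and up to unitary equivalence, and every numerable bundle occurs. Between algebras with different Dixmier--Douady classes, the same role is played by the twisted bundles of \cite{BCMMS}.

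Here we drop the assumption that the spectrum is preserved. A point evaluation then pulls back to a sum of point evaluations, these points may collide, and the intertwiners no longer form a bundle. For trivial Dixmier--Douady classes, Dadarlat and N\'emethi (\cite{DN}) classified such maps up to homotopy in a stable range, and Hirshberg and Phillips (\cite{HP}) found unstable obstructions to their existence. Homotopy, however, forgets where the points are. The finer classifications that we know of concern special cases, such as the domain $C_0(0,1]$ (\cite{RS}), normal matrices without repeated eigenvalues (\cite{FP}), or one-dimensional base spaces (\cite{Zhu}).

We fix separable stable continuous-trace algebras $\A=\Gamma_0(E_\A)$ and $\B=\Gamma_0(E_\B)$ with spectra $X$ and $Y$. Here $E_\A,E_\B$ are locally trivial bundles with fiber $\K=\K(\HH)$, and $\delta$ denotes the Dixmier--Douady class. Spectra and parameter spaces are second countable, locally compact and Hausdorff, and cohomology is \v{C}ech cohomology. Homomorphisms are $*$-homomorphisms. They need not be unital, that is, they need not preserve approximate units. We write $\alpha\sim\beta$ for \emph{asymptotic unitary equivalence}: there is a norm continuous path of unitaries $U_s\in\M(\B)$, $s\geq0$, with $U_s\alpha(a)U_s^*\to\beta(a)$ for all $a\in\A$.

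For $\alpha:\A\to\B$, let $m_\alpha(y,x)$ be the multiplicity of the irreducible representation $x$ in $\alpha_y:\A\to\B_y\cong\K$. This is a \emph{pattern}: a function $m:Y\times X\to\{0,1,2,\dots\}$ such that, for each $f\in C_c(X)$, the sums $\sum_xm(y,x)f(x)$ are finite and define an element of $C_0(Y)$. Given a pattern, put $Z=\{m\neq0\}$, let $q:Z\to Y$ and $\pi:Z\to X$ be the projections, and let
$$\tau=q^*\delta(\B)-\pi^*\delta(\A)\in H^3(Z;\Z).$$
The setting of \cite{H} is that in which $\A=\B$ and $Z$ is the diagonal. We prove the following, with no regularity assumption on $m$.

\begin{enumerate}
\item (Theorem \ref{thm:homotopy}) $\alpha\sim\beta$ if and only if $\alpha$ and $\beta$ are joined by a path of homomorphisms with constant pattern.
\item (Theorem \ref{thm:K}) Suppose $m\geq\mu\geq1$ on $Z$ and $\dim Y\leq2\mu$. Then the $\sim$-classes of homomorphisms with pattern $m$ correspond bijectively to the elements of rank $m$ in a twisted $K$-group with supports in $Z$. Surjectivity holds for $\dim Y\leq2\mu+1$.
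\item (Theorem \ref{thm:range}) For $d,\ell\geq1$ put $k=\lfloor(d-1)/2\rfloor$ and
\begin{equation}\label{eq:N}
N(d,\ell)=\prod_{p\mid\ell}p^{\,v_p(\ell^kk!)}\prod_{p\nmid\ell}p^{\lfloor k/(p-1)\rfloor},
\end{equation}
where $p$ runs over primes and $v_p$ is the $p$-adic valuation. If $\dim Y\leq d$ and $\ell\tau=0$, then $N(d,\ell)\,m$ is the pattern of a homomorphism. Every positive integer which works for all such patterns is a multiple of $N(d,\ell)$.
\end{enumerate}

For example, if $\dim Y\leq2$ then every pattern occurs, and (2) classifies all homomorphisms. For untwisted algebras and $d=4,6,8,10$, the optimal multiples are $2,12,24,720$.

Statement (1) is false for exact unitary equivalence (Remark \ref{rmk:exact}), and the range in (2) cannot be enlarged (Remark \ref{rmk:sharp}). Outside that range we have only (1); the problem there contains the unstable classification of vector bundles. The optimality in (3) also shows that the bound of Antieau and Williams (\cite{AW}) for the topological period-index problem is always attained. This was known in a range of dimensions (\cite{AW6}, \cite{Gu}, \cite{CG}). It disagrees with one case of \cite{Gu}; see Remark \ref{rmk:Gu}.

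Section 2 describes patterns locally. Sections 3, 4 and 5 prove the three statements in turn.

\section{Multiplicity patterns}

Each $\alpha_y$ is a representation by compact operators, so it is a direct sum of a zero representation and of irreducible ones with finite multiplicities. Suppose $f\in C_c(X)_+$ is supported in an open set over which $E_\A$ has a section $e$ of rank one projections. Then $\sum_xm_\alpha(y,x)f(x)$ is the trace of $\alpha_y(fe)$. The element $\alpha(fe)$ lies in the Pedersen ideal of $\B$, so this trace is continuous and compactly supported. By a partition of unity, $m_\alpha$ is a pattern. Under composition, patterns multiply as matrices.

Now let $m$ be any pattern. The fibers $Z_y$ are closed and discrete in $X$. If $(y,x)\notin Z$, take $f\geq0$ equal to $1$ near $x$ and to $0$ on $Z_y$. The corresponding sum is less than $1$ near $y$, so $Z$ is closed. Since the sums vanish at infinity, $\pi$ is proper.

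\begin{Def}
A \emph{cluster} of weight $n>0$ over an open set $W\subseteq Y$ is an open set $\Omega\subseteq q^{-1}(W)$ such that $\Omega\to W$ is proper and $\sum_{z\in\Omega_y}m(z)=n$ for all $y\in W$. A continuous map on $Z$ is \emph{flat} if near each point it has the form $h\circ q$.
\end{Def}

Let $(y,x)\in Z$, and let $V\ni x$ be open and relatively compact with $\overline V\cap Z_y=\{x\}$. Test $m$ on a function which is $1$ on $\overline V$ and whose support meets $Z_y$ only in $x$. This shows that $Z\cap(W\times V)$ is a cluster for all small $W\ni y$. So clusters form a basis of $Z$. Moreover, over a neighborhood of $y$, any cluster splits into arbitrarily small clusters, one for each point of its fiber over $y$. The functions $1_\Omega\cdot(h\circ q)$, $h\in C_c(W)$, are flat, so every open cover of $Z$ has a flat partition of unity. The same holds for the pull-back $Z_T\to T$ along any map $T\to Y$.

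Put $E=\pi^*E_\A$ and $\CC=\Gamma_0(E)$. The sections $h(y)a(x)$, with $h\in C_0(Y)$ and $a\in\A$, span a dense subspace of $\CC$. Hence a homomorphism with pattern $m$ amounts to a family of homomorphisms $\phi_z:E_z\to\B_{q(z)}$, $z\in Z$, of multiplicities $m(z)$, which is
\begin{itemize}
\item \emph{orthogonal}: distinct points of a fiber $Z_y$ have orthogonal ranges;
\item \emph{continuous}: $\phi(c)(y)=\sum_{z\in Z_y}\phi_z(c(z))$ is continuous in $y$ for each compactly supported $c\in\CC$.
\end{itemize}
The homomorphism is then the composite of $\pi^*:\A\to\CC$ and $\phi:\CC\to\B$.

The next lemma is a variant of \cite[Section 2]{H}. Let $R=R(n_1,\dots,n_\nu)$ be the space of homomorphisms $\K^{\oplus\nu}\to\K$ with multiplicities $n_1,\dots,n_\nu$, in the point-norm topology. Let $e^i_{jl}$ be matrix units of the $i$-th summand.

\begin{Lemma}\label{lem:transport}
\begin{enumerate}
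\item The map $\rho\mapsto(\rho(e^i_{11}))_i$ is a homotopy equivalence $R\to\prod_iBU(n_i)$.
\item Let $\rho:T\times[0,1]\to R$ be continuous. There are partial isometries $v(y,t)$ from the support projection of $\rho_{y,0}$ onto that of $\rho_{y,t}$, with $v(y,0)$ a projection, such that for each $a$ we have $v(y,t)\rho_{y,0}(a)=\rho_{y,t}(a)v(y,t)$, and this operator is norm continuous in $(y,t)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) A point $\rho$, together with orthonormal bases of the ranges of the $\rho(e^i_{11})$, is the same as an isometry $\bigoplus_i\HH\otimes\C^{n_i}\to\HH$. These isometries form a contractible space in the strong topology. So the universal principal $\prod U(n_i)$-bundle pulls back to a universal bundle over $R$ (\cite[Theorem 7.5]{Dold}).

(2) Homotopy invariance of vector bundles gives norm continuous partial isometries $w_i(y,t)$ from $\rho_{y,0}(e^i_{11})$ to $\rho_{y,t}(e^i_{11})$, with $w_i(y,0)=\rho_{y,0}(e^i_{11})$. Take the strong sum $v=\sum_{i,j}\rho_{y,t}(e^i_{j1})w_i\rho_{y,0}(e^i_{1j})$. The assertions hold when $a$ is a matrix unit, and hence for all $a$.
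\end{proof}

A sheaf of sets is \emph{soft} if every germ of a section along a closed set, possibly empty, extends to a global section. On metrizable spaces this is a local property (\cite[II.3.4]{Godement}), and it is preserved by direct images.

\begin{Lemma}\label{lem:soft}
Let $\LL$ be a sheaf on $Z$. If $q_*(\LL|_\Omega)$ is soft on $W$ for every cluster $\Omega\to W$, then $\LL$ is soft.
\end{Lemma}
\begin{proof}
By locality we may assume that $Z$ is a cluster over $Y$. Let $s$ be a section defined near a closed set $C$. Choose a flat function $h$, equal to $1$ on $C$ and supported in the domain of $s$, and let $C'=h^{-1}(1)$. Let $\LL'\subseteq q_*\LL$ consist of the sections whose germs agree with those of $s$ at the points of $C'$.

Locally on $Y$, the space $Z$ splits into clusters $\Omega_i$ such that $C'\cap\Omega_i$ is the part of $\Omega_i$ over a closed set $C_i$. There $\LL'$ is the product of the subsheaves of $q_*(\LL|_{\Omega_i})$ with a prescribed germ along $C_i$. Each factor is soft, because one can extend from the union of $C_i$ with any closed set. So $\LL'$ is soft, and a global section of it extends the germ of $s$ along $C$.
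\end{proof}

\section{Homotopy and asymptotic unitary equivalence}

We use a criterion of Gabe (\cite[Proposition 3.10]{Gabe}). If $\A$ is separable, $\B$ is stable, and there is a norm continuous path of contractions $x_s\in\B$ with
\begin{equation}\label{eq:MvN}
x_s\alpha(a)x_s^*\to\beta(a),\qquad x_s^*\beta(a)x_s\to\alpha(a)\qquad(a\in\A),
\end{equation}
then $\alpha\sim\beta$.

\begin{Thm}\label{thm:homotopy}
Two homomorphisms $\alpha,\beta:\A\to\B$ are asymptotically unitarily equivalent if and only if they are joined by a point-norm continuous path of homomorphisms with constant pattern.
\end{Thm}
\begin{proof}
Suppose $\alpha\sim\beta$. The path $Ad\,U_s\circ\alpha$ ends at $\beta$ for $s=\infty$. Its pattern is constant, including at $s=\infty$, since it is the pattern of a homomorphism into $C([0,\infty],\B)$. The unitary group of $\M(\B)$ is connected (\cite{CH}), so the path can be made to start at $\alpha$.

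Conversely, let $\phi_t:\CC\to\B$, $t\in[0,1]$, be a path with pattern $m$. We approximate $\CC$ by sections which are constant along the fibers of small clusters, and intertwine $\phi_0$ and $\phi_1$ exactly on those.

Embed $Z$ as a closed subset of $\ell^2$. The class of $E$ extends to an open neighborhood $O$, and therefore so does $E$. Over the pairs $(z,w)$ joined by a segment in $O$, homotopy invariance of bundles gives a continuous family of isomorphisms $\gamma_{z,w}:E_w\to E_z$. We normalize it so that $\gamma_{z,z}=id$. Let $\chi:O\to[0,\infty)$ be continuous, and proper on $Z$. Put $\tilde Y=Y\times[0,\infty)$ and $\tilde Z=Z\times[0,\infty)$. Averaging points of $Z$ with a sufficiently fine flat partition of unity on $\tilde Z$, we get a flat map $g:\tilde Z\to O$ such that the segment $[z,g(z,s)]$ lies in $O$ and
$$\|g(z,s)-z\|\leq(1+s)^{-1},\qquad|\chi(g(z,s))-\chi(z)|\leq1.$$
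Let $\mathcal F$ be the $C^*$-algebra of bounded continuous sections $a(w,s)\in E_w$ on $O\times[0,\infty)$ which vanish where $\chi(w)\geq s$. Define homomorphisms
$$\theta_s:\mathcal F\to\CC,\qquad\theta_s(a)(z)=\gamma_{z,g(z,s)}\big(a(g(z,s),s)\big).$$
All the sections $\theta(a)$ are supported in $S=\{(z,s):\chi(z)\leq s+1\}$, which is proper over $[0,\infty)$. Write $\psi_t(a)$ for the section $(y,s)\mapsto\phi_t(\theta_s(a))(y)$ over $\tilde Y$.

Each point of $\tilde Y$ has a neighborhood $W$ with the following properties. The bundle $E_\B$ is trivial over $W$. The part of $S$ over $W$ is covered by disjoint clusters $\Omega_1,\dots,\Omega_\nu$, on which $g=g_i\circ q$. The bundles $g_i^*E$ are trivial. Through $\gamma$ this trivializes $E$ on the $\Omega_i$, and there every $\theta(a)$ is given by a continuous function $W\to\K^{\oplus\nu}$. Apply Lemma \ref{lem:transport}(2) to the restriction of $\phi_t$ to the constant sections, and set $v_W(t',t)=v(t')v(t)^*$. For $a\in\mathcal F$,
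$$v_W(t',t)\psi_t(a)=\psi_{t'}(a)v_W(t',t),$$
and this operator is norm continuous in all variables. The initial and final projections of $v_W(t',t)$ are $v_W(t,t)$ and $v_W(t',t')$, and $v_W(t,t)$ acts as a unit on $\psi_t(\mathcal F)$.

Take a locally finite partition of unity $f_1,f_2,\dots$ on $\tilde Y$, with supports in such sets $W_1,W_2,\dots$. Put $t_j=f_1+\dots+f_j$ and
$$v=\cdots v_{W_2}(t_2,t_1)\,v_{W_1}(t_1,0),$$
omitting at each point the factors with $f_j=0$. Then $v$ is a contraction, and
\begin{equation}\label{eq:v}
v\psi_0(a)=\psi_1(a)v,\qquad v^*v\psi_0(a)=\psi_0(a),\qquad vv^*\psi_1(a)=\psi_1(a).
\end{equation}
The section $v\psi_0(a)$ is continuous. Indeed, inserting a factor with $f_j=0$ does not change it, so locally we may use a fixed list of $n$ factors. For $a\geq0$ it is then the product of the continuous sections $v_{W_j}(t_j,t_{j-1})\psi_{t_{j-1}}(a^{1/n})$.

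Let $b$ be a section of $E$ over $O$ consisting of strictly positive contractions, and let $h(t)=\min(1,\max(0,t))$. Put
$$a_0(w,s)=h(s-\chi(w))\,b(w)^{1/(1+s)},\qquad x_s=(v\psi_0(a_0))(\cdot,s).$$
The $x_s$ form a norm continuous path of contractions in $\B$, since for bounded $s$ their supports lie in one compact set.

Let $c\in\CC$ have compact support. Choose $\eta>0$ so that the closed $2\eta$-neighborhood $Z_0$ of $\supp c$ in $Z$ is compact. Extend $c$ to a bounded section $\bar c$ over $O$ supported within distance $\eta$ of $\supp c$, and put $a(w,s)=h(s-\chi(w))\bar c(w)$. Both $a$ and $a_0aa_0$ extend continuously to $s=\infty$ with value $\bar c$. For large $s$ their images under $\theta_s$ are supported in $Z_0$. Hence $\theta_s(a)\to c$ and $\theta_s(a_0aa_0)\to c$ in norm. By (\ref{eq:v}),
$$x_s\phi_0(\theta_s(a))x_s^*=\phi_1(\theta_s(a_0aa_0)),\qquad x_s^*\phi_1(\theta_s(a))x_s=\phi_0(\theta_s(a_0aa_0)).$$
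Letting $s\to\infty$, and using the density of such $c$, we obtain (\ref{eq:MvN}).
\end{proof}

\begin{Rmk}\label{rmk:exact}
When points collide, homotopy does not imply exact unitary equivalence. For $y\in[0,1]$, let $h_t(y)$ be the matrix $\operatorname{diag}(y,-y)$ conjugated by the rotation through the angle $t/y$, with $h_t(0)=0$. The unital maps $\alpha_t(f\otimes a)=f(h_t)\otimes a$ from $C[-1,1]\otimes\K$ to $C([0,1],M_2)\otimes\K$ form a path with constant pattern. The positive spectral projection of $h_0(y)$ has a limit at $y=0$, and that of $h_1(y)$ does not. So $\alpha_0$ and $\alpha_1$ are not unitarily equivalent.
\end{Rmk}

\begin{Rmk}
If $q$ is onto, every $\sim$-class with pattern $m$ contains a unital homomorphism, so our results apply equally to unital maps. Indeed, since $\A$ is stable, the Hilbert $\B$-module $\overline{\alpha(\A)\B}$ is an infinite multiple of a full, countably generated module. Hence there is a unitary $w$ from it onto $\B$ (\cite{MP}). The map $\beta=w\alpha(\cdot)w^*$ is unital, and (\ref{eq:MvN}) holds with $x_s=w(\alpha(e_s))$, where $e_s$ is a continuous approximate unit of $\A$.
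\end{Rmk}

\section{Classification by twisted $K$-theory}

From now on $Y$ is finite dimensional. As $q$ has discrete fibers, $\dim Z\leq\dim Y$. So the class of $E$ is pulled back from a finite skeleton of $K(\Z,3)$. Thicken that skeleton to an open subset of a Euclidean space, and multiply it by a Euclidean space containing $Z$ as a closed subset. We get an open set $G\subseteq\R^r$, with $r$ odd, a closed embedding $Z\to G$, and a $\K$-bundle over $G$ extending $E$, which we again call $E$. We regard $Z$ as a closed subset of $Y\times G$. The results hold for any choice of these data and of those below.

Let $\D$ be the bundle over $Y\times G$ with fibers $E_w^{op}\otimes\B_y\otimes\K$. Its class restricts to $\tau$ on $Z$. Let $U(\D)$ be the bundle of unitaries in $1+\D$. For $S\subseteq Y\times G$ closed and $T\to Y$, a \emph{cycle over $T$ supported in $S$} is a continuous section of $U(\D)$ over
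$$(T\times G\times[0,1])\setminus(S_T\times\{0\})$$
which equals $1$ where the last coordinate $\lambda$ is $0$. This domain deformation retracts onto $\lambda=1$, and restriction of sections to the closed set $\lambda=0$ is a fibration. So the space of cycles is the homotopy fiber of the restriction map
\begin{equation}\label{eq:fiber}
\Sect(T\times G)\to\Sect((T\times G)\setminus S_T)
\end{equation}
between spaces of sections of $U(\D)$. In particular, the homotopy classes of cycles over $Y$ supported in $Z$ form the representable twisted $K$-group
$$K_Z=K^1_\D(Y\times G,(Y\times G)\setminus Z).$$
This is a twisted form of the bivariant $K$-group of $q$ (\cite{FM}). For $z\in Z_y$, restriction to a small hemisphere about $(z,0)$ in $\{y\}\times G\times[0,1]$ gives an element of $\pi_r(U(\K))=\Z$. The resulting function $Z\to\Z$ is the \emph{rank} of the cycle.

The bundle $E^{op}\otimes E$ is trivial. So there is a continuous family of rank one projections $e(w,z)\in E^{op}_w\otimes E_z$, defined for $|z-w|\leq\epsilon(w)$. Here $\epsilon>0$ is continuous and smaller than the distance to $\R^r\setminus G$. Let $b:\R^r\to U(\K)$ be equal to $1$ outside the unit ball and generate $\pi_r(U(\K))$. For a homomorphism given by a family $\phi$, define
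\begin{equation}\label{eq:u}
u(\phi)(y,w,\lambda)=1+\sum_{z\in Z_y}(id\otimes\phi_z)(e(w,z))\otimes\Big(b\Big(\frac{z-w}{\lambda\epsilon(w)}\Big)-1\Big).
\end{equation}
This is unitary by orthogonality. It is continuous for $\lambda>0$, and equals $1$ near $(y,w,0)$ if $w\notin Z_y$. So it is a cycle supported in $Z$. With the appropriate sign convention for the rank, it has rank $m$. The construction is a version of Segal's scanning map (cf.\ \cite{Segal}).

\begin{Def}
$\kappa(\alpha)=[u(\phi)]\in K_Z$, where $\phi$ is the family corresponding to $\alpha$.
\end{Def}

\begin{Thm}\label{thm:K}
Let $m$ be a pattern and let $\mu\geq1$ be an integer with $m\geq\mu$ on $Z$.
\begin{enumerate}
\item If $\dim Y\leq2\mu+1$, every element of rank $m$ in $K_Z$ is $\kappa(\alpha)$ for some $\alpha$ with pattern $m$.
\item If $\dim Y\leq2\mu$ and $\alpha,\beta$ have pattern $m$, then $\alpha\sim\beta$ if and only if $\kappa(\alpha)=\kappa(\beta)$.
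\end{enumerate}
\end{Thm}

The proof is an induction on the way clusters split. The set where points collide can be an arbitrary closed set, so we use a lifting property, in the spirit of \cite{Dold}, instead of a cell decomposition.

A \emph{system over $W$} is a contravariant set-valued functor $\sF$ on spaces $T\to W$, whose elements glue along open covers and along finite closed covers. Let $\sF[T]$ be the Kan complex $\sF(T\times\Delta^\bullet)$. For $C\subseteq T$ closed, let $\sF[T;C]=\varinjlim\sF[V]$, over open sets $V\supseteq C$. A map of systems is an \emph{equivalence} if it induces homotopy equivalences on all $\sF[T]$. Homotopy pull-backs, written $\times^h$, are formed using paths.

Call $f:\sF\to\sG$ \emph{$a$-soft} if
\begin{equation}\label{eq:asoft}
\sF[T]\to\sF[T;C]\times^h_{\sG[T;C]}\sG[T]
\end{equation}
is onto on $\pi_0$ whenever $\dim T\leq a$ and $C\subseteq T$ is closed. For a closed set $F\subseteq W$, write $T^\circ$ for the part of $T$ over $W\setminus F$. Say that $f$ is \emph{determined off $F$} if
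$$\begin{CD}\sF[T]@>>>\sF[T^\circ]\\@VVV@VVV\\\sG[T]@>>>\sG[T^\circ]\end{CD}$$
is homotopy cartesian for every $T$.

\begin{Lemma}\label{lem:formal}
\begin{enumerate}
\item The $a$-soft maps are closed under equivalence, composition and homotopy base change.
\item Being $a$-soft is local on $W$.
\item A map which is determined off $F$, and is $a$-soft over $W\setminus F$, is $a$-soft.
\item If $P\to Q$ is a map of spaces of CW homotopy type with $(a-1)$-connected homotopy fibers, then $\Map(-,P)\to\Map(-,Q)$ is $a$-soft.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For a base change of $f$, the map (\ref{eq:asoft}) is a base change of the one for $f$. For a composite $f'f$, it is the map for $f$ followed by a base change of the map for $f'$. Both operations preserve surjectivity on $\pi_0$.

(2) Given $g\in\sG(T)$, let $\LL_g$ be the system over $T$ of pairs consisting of an element $x$ of $\sF$ and a homotopy from $f(x)$ to the pull-back of $g$. The definition says that for each $g$, every germ of $\LL_g$ along $C$ is homotopic, on some open $V\supseteq C$, to a global section. Let $\chi:T\to[0,1]$ be supported in $V$ and equal to $1$ near $C$. Pulling the homotopy back along the graph of $\chi$, and gluing to the global section, extends the germ exactly. So $f$ is $a$-soft if and only if each $\LL_g$, with $\dim T\leq a$, is a soft sheaf on $T$. This condition is local.

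(3) By hypothesis $\LL_g[V]\to\LL_g[V^\circ]$ is a homotopy equivalence for each open $V\subseteq T$. Let $s$ be a section near $C$, and choose an open $V\supseteq C$ whose closure lies in the domain of $s$. Extend $s$ from $\overline V\cap T^\circ$ to $T^\circ$. The extension is homotopic to the restriction of some $s'\in\LL_g(T)$. Then $s$ and $s'$ are homotopic over $V^\circ$, and hence over $V$.

(4) We may assume that $Q$ is obtained from a CW complex $P$ by attaching cells of dimension greater than $a$. Let $C'$ be a closed neighborhood of $C$. A map $(T,C')\to(Q,P)$ factors, up to homotopy, through a pair of nerves of dimension at most $a$. So it deforms into $P$ relative to $C'$.
\end{proof}

Until the end of Proposition \ref{prop:cluster}, assume that $Z$ is a single cluster of weight $n$ over $Y$. We use only that it is a closed subset of $Y\times G$. Let $\sH_Z(T)$ be the set of orthogonal continuous families on $Z_T$ with multiplicities $m$. Let $\sU_Z(T)$ be the set of cycles over $T$ which are supported in $Z$ and have rank $m$.

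A \emph{chart} $(W,D)$ consists of an open set $W\subseteq Y$, over which $E_\B$ is trivialized, and a union $D$ of disjoint closed balls $D_1,\dots,D_\nu\subseteq G$. We require that over $W$ the space $Z$ is a union of clusters lying in the sets $W\times\operatorname{int}D_i$, of weights $n_i>0$. Then $n_i\geq\mu$ and $\nu\leq n$.

Let $H_D$ be the space of homomorphisms $\Gamma(E|_D)\to\K$ of total multiplicity $n_i$ on $D_i$. Let $U_D$ be the space of cycles over a point which are supported in $D$ and have rank $n_i$ on a hemisphere enclosing $D_i$, with the compact-open topology. Put $\sH_D=\Map(-,H_D)$ and $\sU_D=\Map(-,U_D)$. Formula (\ref{eq:u}) makes sense on $H_D$, and gives a commutative square of systems over $W$:
$$\begin{CD}\sH_Z@>u>>\sU_Z\\@VVV@VVV\\\sH_D@>u>>\sU_D.\end{CD}$$

\begin{Lemma}\label{lem:constant}
The map $\sH_D\to\sU_D$ is $(2\mu+1)$-soft. If $(W,D')$ is another chart with $D'\subseteq D$, then $\sH_{D'}\to\sU_{D'}\times^h_{\sU_D}\sH_D$ is $(2\mu+1)$-soft.
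\end{Lemma}
\begin{proof}
Trivialize $E|_D$. Contracting the balls to their centers deforms $H_D$ onto $R(n_1,\dots,n_\nu)\simeq\prod BU(n_i)$. Choose slightly larger disjoint balls $D_i^+$. The space $(G\times[0,1])\setminus(D\times0)$ deformation retracts, preserving the level $\lambda=0$, onto the union of $(G\setminus\bigcup\operatorname{int}D_i^+)\times0$ and the caps $(\partial D_i^+\times[0,1])\cup(D_i^+\times1)$. Hence $U_D$ is homotopy equivalent to a product of components of $\Omega^rU(\K)$.

On $R$, deform $\epsilon$ to a small constant on the $D_i^+$, and $e$ to a constant near the centers. Then $u$ becomes the Bott map $P\mapsto1+P\otimes(b-1)$ in each factor. By Bott periodicity, $H_D\to U_D$ is the stabilization $\prod BU(n_i)\to\prod BU$. Its homotopy fiber $\Phi_D\simeq\prod U/U(n_i)$ is $2\mu$-connected, and Lemma \ref{lem:formal}(4) gives the first claim.

The homotopy fiber of $H_{D'}\to U_{D'}\times^h_{U_D}H_D$ is that of $\Phi_{D'}\to\Phi_D$. It is $2\mu$-connected provided that the latter map is onto on $\pi_{2\mu+1}$. We have a natural exact sequence
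$$\pi_{2\mu+2}(U_D)\to\pi_{2\mu+1}(\Phi_D)\to\pi_{2\mu+1}(H_D)\to0,$$
so it suffices to treat the outer terms. Each $D_i$ contains a ball of $D'$, so $U_{D'}\to U_D$ is onto on homotopy groups. The map $H_{D'}\to H_D$ is a product of Whitney sum maps. The group $\pi_{2\mu+1}(BU(n_i))$ vanishes unless $n_i=\mu$. In that case $D_i$ contains exactly one ball of $D'$, and the corresponding factor is a homotopy equivalence.
\end{proof}

For $y\in W$, let $c_i(y)$ be the barycenter of $Z_y\cap D_i$, weighted by $m$. Let $r_i(y)$ be the largest distance from $c_i(y)$ to a point of $Z_y\cap D_i$. These functions are continuous. Let $F\subseteq W$ be the closed set on which all the $r_i$ vanish.

\begin{Lemma}\label{lem:excision}
The maps $\sH_Z\to\sH_D$ and $\sU_Z\to\sU_D$ are determined off $F$.
\end{Lemma}
\begin{proof}
Restriction to constant sections is an equivalence $\sH_D\to\sG=\Map(-,R)$. We have a strict pull-back
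$$\sH_Z(T)=\sG(T)\times_{\sG(T^\circ)}\sH_Z(T^\circ).$$
Indeed, over $F$ each ball contains one point of the fiber, so there a family is determined by its image in $R$. Continuity at a point $t_0$ over $F$ is automatic. For, a section of $E|_D$ agrees on $Z_{t_0}$ with a constant section, and their difference tends to $0$ uniformly on $Z_t$ as $t\to t_0$. Furthermore $\sH_Z[T^\circ]\to\sG[T^\circ]$ is a Kan fibration: a homotopy starting at the image of $\phi$ lifts to $v\phi(\cdot)v^*$, with $v$ as in Lemma \ref{lem:transport}(2). This proves the first claim.

For the second, we first ignore ranks. Let $V_D\subseteq V_Z$ be the complements of $T\times D$ and $Z_T$ in $T\times G$. By (\ref{eq:fiber}) it suffices to show that
$$\Sect(V_Z)\to\Sect(V_D)\times^h_{\Sect(V_D^\circ)}\Sect(V_Z^\circ)$$
is a weak equivalence. Since $V_D\cap V_Z^\circ=V_D^\circ$, the right side is equivalent to $\Sect(V_D\cup V_Z^\circ)$ by Mayer--Vietoris.

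Move each $w\in D_i^+$ along the ray from $c_i$ toward $\partial D_i^+$, through the fraction $\max(0,1-r_i/|w-c_i|)$ of the remaining distance. This defines a continuous deformation on $V_Z$, because the points with $w=c_i$ and $r_i=0$ belong to $Z_T$. It preserves both $V_Z$ and $V_D\cup V_Z^\circ$, and it carries the first set into the second. So the inclusion $V_D\cup V_Z^\circ\subseteq V_Z$ is a homotopy equivalence, as required.

Finally, the rank conditions select unions of components. A cycle supported in $Z$ has rank $m$ exactly when it has rank $m$ over $T^\circ$ and rank $n_i$ around each $D_i$. So the square remains homotopy cartesian when they are imposed.
\end{proof}

\begin{Prop}\label{prop:cluster}
If $Z$ is a cluster, then $u:\sH_Z\to\sU_Z$ is $(2\mu+1)$-soft.
\end{Prop}
\begin{proof}
Put $a=2\mu+1$. For a chart $(W,D)$, let $\sP_D=\sU_Z\times^h_{\sU_D}\sH_D$. The projection $\sP_D\to\sU_Z$ is $a$-soft by Lemma \ref{lem:constant}. Charts cover $Y$, so it suffices to show that $f_D:\sH_Z\to\sP_D$ is $a$-soft over $W$. We use downward induction on the number $\nu\leq n$ of balls.

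By Lemma \ref{lem:excision}, both $\sH_Z\to\sH_D$ and $\sP_D\to\sH_D$ are determined off $F$. Hence so is $f_D$. By Lemma \ref{lem:formal}(2) and (3), it is enough to prove the claim near each $y\in W\setminus F$. If $\nu=n$ there is no such $y$. Otherwise $Z_y$ has more than $\nu$ points, and small balls about them give a chart $(W',D')$ near $y$, with $D'\subseteq D$. Over $W'$, the map $f_D$ is $f_{D'}$ followed by $\sP_{D'}\to\sP_D$. The first is $a$-soft by induction. The second is a base change of $\sH_{D'}\to\sU_{D'}\times^h_{\sU_D}\sH_D$, so it is $a$-soft by Lemma \ref{lem:constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
For a general $Z$, define $\sH_Z$ and $\sU_Z$ as before. The fibers $Z_y$ may now be infinite, so we localize on $Z$. For $\Omega\subseteq Z_T$ open, let $\sH'(\Omega)$ be the set of families $(\phi_z)_{z\in\Omega}$, of multiplicities $m$, which are orthogonal and continuous on each member of some cover of $\Omega$ by clusters. Let $\sU'(\Omega)$ be the set of germs, along $\Omega\times\{0\}$, of cycles of rank $m$ defined near that set. These are sheaves on $Z_T$, and (\ref{eq:u}) defines a map $\sH'\to\sU'$. Write $\sH'_Z(T)=\sH'(Z_T)$ and $\sU'_Z(T)=\sU'(Z_T)$.

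The map $\sU_Z\to\sU'_Z$ is an equivalence. Indeed, the sets $\{(x,\lambda):x\in V,\ \lambda<\eta(x)\}$, with $V\supseteq Z_T$ open in $T\times G$ and $\eta>0$ continuous on $V$, are cofinal among neighborhoods of $Z_T\times\{0\}$. The cycles on such a set form the homotopy fiber of $\Sect(V)\to\Sect(V\setminus Z_T)$, which by excision is that of (\ref{eq:fiber}).

The inclusion $\sH_Z\to\sH'_Z$ is also an equivalence. Write $[\xi]$ for the projection onto a unit vector $\xi\in\ell^2$, and let $\xi_0=(1,0,0,\dots)$. By stability there is an isomorphism $\sigma:E_\B\otimes\K\to E_\B$ such that $\sigma(\cdot\otimes[\xi_0])$ is fiberwise homotopic to the identity. Given $\phi\in\sH'_Z(T)$, choose a flat partition of unity $f_1,f_2,\dots$ subordinate to clusters on which $\phi$ is orthogonal. Put $\xi(z)=(0,f_1(z)^{1/2},f_2(z)^{1/2},\dots)$. Deform $\phi_z$ to $\sigma(\phi_z\otimes[\xi_0])$, and then rotate $\xi_0$ to $\xi(z)$. For distinct $z,z'$ in one fiber, either $\phi_z\perp\phi_{z'}$ or $\xi(z)\perp\xi(z')$. So the deformation ends in $\sH_Z(T)$. It also keeps orthogonal fibers orthogonal. Applied to the product of $T$ with a disc, it shows that all relative homotopy sets are trivial.

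Both equivalences hold for any cluster in place of $Z$. Let $\dim T\leq2\mu+1$ and $g\in\sU'_Z(T)$. Let $\LL$ be the sheaf on $Z_T$ of pairs consisting of a section $\phi$ of $\sH'$ and a homotopy in $\sU'$ from $u(\phi)$ to $g$. By Proposition \ref{prop:cluster} and the proof of Lemma \ref{lem:formal}(2), $q_*(\LL|_\Omega)$ is soft for every cluster $\Omega\subseteq Z_T$. By Lemma \ref{lem:soft}, $\LL$ is soft, and so is $q_*\LL$. Thus $\sH'_Z\to\sU'_Z$ is $(2\mu+1)$-soft, and therefore so is $\sH_Z\to\sU_Z$.

Taking $T=Y$ and $C=\emptyset$ gives (1). Taking $T=Y\times[0,1]$ and $C=Y\times\{0,1\}$ shows that, when $\dim Y\leq2\mu$, homomorphisms with the same $\kappa$ are homotopic with constant pattern. Now (2) follows from Theorem \ref{thm:homotopy}.
\end{proof}

\begin{Rmk}\label{rmk:sharp}
For spectrum-preserving endomorphisms, the Thom isomorphism identifies $K_Z$ with $K^0(X)$, and $\kappa(\alpha)$ with the class of $vect(\alpha)$. On $S^{2\mu+2}$ there are infinitely many $K$-classes of rank $\mu$, but only finitely many bundles of rank $\mu$. On $S^{2\mu+1}$ there is one such class, and there are $\mu!$ bundles. So the bound in (1) is sharp for every $\mu$, and the bound in (2) for every $\mu\geq2$.
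\end{Rmk}

\section{Realizing a pattern}

\begin{Thm}\label{thm:range}
Let $d,\ell,N$ be positive integers. The following are equivalent.
\begin{enumerate}
\item For all $\A,\B$ with $\dim Y\leq d$, and every pattern $m$ with $\ell\tau=0$, there is a homomorphism $\A\to\B$ with pattern $Nm$.
\item The same holds whenever $\A=\B$ and the spectrum is a finite complex of dimension at most $d$.
\item $N$ is divisible by the number $N(d,\ell)$ of (\ref{eq:N}).
\end{enumerate}
\end{Thm}

The numbers $N(d,1)$ are the constants of Adams' integrality theorem (\cite{Adams}). The factors at the primes dividing $\ell$, and our upper estimate at those primes, come from \cite{AW}. We first bound the cohomology which computes $K_Z$.

\begin{Lemma}\label{lem:cohomology}
If $\dim Y\leq d$, then $H^{r+i}(Y\times G,(Y\times G)\setminus Z;\Z)=0$ unless $0\leq i\leq d$. In degree $r$ there is a class $[m]$ whose restriction to $\{y\}\times G$ has local value $m(z)$ at each $z\in Z_y$.
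\end{Lemma}
\begin{proof}
By Verdier duality for $Y\times G\to Y$ (\cite[Sections 3.1 and 3.3]{KS}), integration along the fiber identifies this group with
$$H^i(Z;q^!\Z)=\operatorname{Ext}^i_Y(q_!\Z,\Z).$$
The class $[m]$ is the map $q_!\Z\to\Z$ given by $f\mapsto\sum_{z\in Z_y}m(z)f(z)$. The constant sheaf on $Y$ has a soft resolution of length $d$. It therefore suffices to show that $q^!S$ is a soft sheaf, in degree $0$, for each soft sheaf $S$ of abelian groups.

Call a sheaf $J$ on an open subset of $Y$ \emph{good} if $R\mathcal Hom(J,S)$ is a soft sheaf in degree $0$. This property is local, holds for $\Z$, and is preserved by extensions. It is also preserved by extension by zero along an open inclusion $j$, since $R\mathcal Hom(j_!J,S)=Rj_*R\mathcal Hom(J,S)$.

We claim that $q_*\Z_\Omega/\Z$ is good for every cluster $\Omega$, and argue by induction on the weight. This sheaf is extended by zero from the open set over which $\Omega$ has more than one point. Locally on that set, $\Omega$ splits into clusters $\Omega_1,\dots,\Omega_\nu$ of smaller weight. The claim follows from the exact sequence
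$$0\to\Z^\nu/\Z\to q_*\Z_\Omega/\Z\to\bigoplus_i(q_*\Z_{\Omega_i}/\Z)\to0.$$
Thus $q_*\Z_\Omega$ is good, and $Rq_*(q^!S|_\Omega)=R\mathcal Hom(q_*\Z_\Omega,S)$ is a soft sheaf in degree $0$. Clusters form a basis, so $q^!S$ is concentrated in degree $0$. It is soft by Lemma \ref{lem:soft}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Recall that $k=\lfloor(d-1)/2\rfloor$, so $2k+1\leq d\leq2k+2$. Clearly (1) implies (2).

\emph{(3) implies (1).} We may assume that $E_\B$ is trivial. Indeed, a $C_0(Y)$-linear map $\CC\otimes_Y\B^{op}\to C_0(Y,\K)$ can be tensored with $\B$ to give a map $\CC\to\B$ with the same multiplicities. Now $\tau$ is the Bockstein of a class in $H^2(Z;\Z/\ell)$. So in constructing $G$ we may use a skeleton of $K(\Z/\ell,2)$ in place of $K(\Z,3)$. We also take $r>2k+2$. Since $N\geq2^k\geq k+1$, Theorem \ref{thm:K}(1) applies to $Nm$. It remains to find an element of rank $Nm$ in $K_Z$.

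We use the twisted Atiyah--Hirzebruch spectral sequence (\cite{AS}) of the closed pair on which cycles are defined. For a finite dimensional metrizable pair, it is the direct limit of the spectral sequences of nerves of open covers, and it starts from \v{C}ech cohomology. Only odd differentials can be non-zero. By Lemma \ref{lem:cohomology} there is an edge map $K_Z\to H^r$, whose image consists of the classes which survive $d_3,d_5,\dots,d_{2k+1}$. By naturality, the local values of the edge map give the rank. So we must show that $N[m]$ survives these differentials.

The class $[m]$ and the twist are pulled back from the pair
$$(M,M_0)=(K(\Z,r),*)\times K(\Z/\ell,2).$$
It suffices to show that $N\iota$ survives there, where $\iota$ generates $H^r(M,M_0)$. The survivors form a subgroup of $\Z\iota$. Its index is the product, for $1\leq j\leq k$, of the orders of the cyclic images of the $d_{2j+1}$. The $j$-th image lies in a subquotient of the finite group $H^{r+2j+1}(M,M_0)\cong H_{r+2j}(M,M_0)$.

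We need two results of Cartan (\cite{Cartan}; for the second see also \cite[Section 2]{AW}). For $0<i<r$, the group $H_{r+i}(K(\Z,r))$ has squarefree exponent. For $j>0$, the group $H_{2j}(K(\Z/\ell,2))$ is killed by $\ell j$.

If $p\mid\ell$, the K\"unneth formula shows that the $p$-part of $H_{r+2j}(M,M_0)$ is killed by $p^{v_p(\ell j)}$. So the index has $p$-adic valuation at most $v_p(\ell^kk!)$.

If $p\nmid\ell$, restriction to $K(\Z,r)$ identifies the $p$-localized spectral sequence with the untwisted one of $(K(\Z,r),*)$. Now $p$-local $K$-theory is a sum of theories, each with coefficients in a single residue class of degrees modulo $2(p-1)$ (\cite{Adams2}). Hence $d_{2j+1}$ vanishes $p$-locally unless $p-1$ divides $j$, and in that case its image is killed by $p$. So the valuation is at most $\lfloor k/(p-1)\rfloor$. The index therefore divides $N(d,\ell)$, as required.

\emph{(2) implies (3).} We may assume $k\geq1$. We give two patterns in which $X$ and $Y$ are finite complexes of dimension $2k+1$. Adding the identity pattern on $X\times X$ turns each into a pattern for endomorphisms of $\A\oplus\B$. So (2) provides a homomorphism $\alpha:\A\to\B$ with pattern $Nm$.

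First let $p$ be any prime. Let $L=S^{2k+1}/(\Z/p)$ be the standard lens space, $L_0$ its $2k$-skeleton, and $S_0$ the preimage of $L_0$ in the sphere. Put
$$X=S^{2k+1}\cup\operatorname{Cone}(S_0),\qquad Y=X/(\Z/p)=L\cup\operatorname{Cone}(L_0),$$
with trivial $\K$-bundles. Let $m(y,x)$ be the order of the stabilizer of $x$ if $x$ lies in the orbit $y$, and $0$ otherwise.

The projection $\alpha(1\otimes e_{11})$ is a vector bundle of rank $Np$ over $Y$. Over $L$ it is the direct image of a bundle of rank $N$ on $S^{2k+1}$, and that bundle is stably trivial. So its class in
$$K^0(L)=\Z[x]/(x^p-1,(x-1)^{k+1})$$
is $N(1+x+\dots+x^{p-1})$. Over $L_0$ it is trivial, since it extends over the cone. The map $K^0(L)\to K^0(L_0)$ is injective, because $L/L_0$ is an odd sphere. Hence $N(1+x+\dots+x^{p-1})=Np$ in $K^0(L)$. Substituting a primitive $p$-th root of unity $\zeta$ for $x$, we find that $(\zeta-1)^{k+1}$ divides $Np$ in $\Z[\zeta]$. Thus $(p-1)(v_p(N)+1)\geq k+1$, that is,
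$$v_p(N)\geq\lfloor k/(p-1)\rfloor.$$

Next let $X=Y$ be a finite $(2k+1)$-skeleton of $K(\Z/\ell,2)$, with fundamental class $\xi$. Let $\delta(\A)=0$, let $\delta(\B)$ be the Bockstein of $\xi$, and let $m$ be the identity pattern. Represent $\xi$ by a \v{C}ech cocycle $c$ with values in the $\ell$-th roots of unity. The projection $\alpha(1\otimes e_{11})$ is a twisted bundle of rank $N$. It has transition functions $g_{ij}$ with values in $U(N)$ and $g_{ij}g_{jl}=c_{ijl}g_{il}$. The functions $g_{ij}^{\otimes\ell}$ define an ordinary bundle $V'$. Since $Y$ has no rational cohomology in positive even degrees, $ch(V')=N^\ell$.

Let $x$ generate $H^2(\C P^k;\Z)$. By cellular approximation there is $f:\C P^k\to Y$ with $f^*\xi=x \bmod\ell$. After refining the cover, we can choose $\ell$-th roots $h_{ij}$ of the transition functions of a line bundle $\Lambda$, with $c_1(\Lambda)=\pm x$, so that $h_{ij}h_{jl}=(f^*c_{ijl})h_{il}$. Then the functions $h_{ij}^{-1}f^*g_{ij}$ define an ordinary bundle $V$ of rank $N$, and $V^{\otimes\ell}\otimes\Lambda\cong f^*V'$. Put $t=ch(\Lambda^{-1})-1$. Taking $\ell$-th roots in $H^*(\C P^k;\mathbb Q)$ gives
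$$ch(V)=N(1+t)^{1/\ell}.$$
The image of $K^0(\C P^k)$ under $ch$ is $\Z[t]/(t^{k+1})$. Therefore
$$N\binom{1/\ell}{k}=\frac{N(1-\ell)(1-2\ell)\cdots(1-(k-1)\ell)}{\ell^kk!}$$
is an integer, and $v_p(N)\geq v_p(\ell^kk!)$ for every $p\mid\ell$. The two estimates together give (3).
\end{proof}

Integrality of twisted Chern characters has been used to bound indices in algebraic geometry, for example in \cite{Hotchkiss}. Recall that the \emph{index} of a torsion class in $H^3$ of a finite complex is the greatest common divisor of the ranks of the bundles twisted by it. By \cite[Theorem A]{AW}, a class of order $\ell$ on a finite complex of dimension at most $2k+2$ has index dividing $\ell^k\prod_{p\mid\ell}p^{v_p(k!)}$. The second example above shows that this bound is attained.

\begin{Cor}
For all $k,\ell\geq1$, the Bockstein of the fundamental class on a finite $(2k+1)$-skeleton of $K(\Z/\ell,2)$ has order $\ell$ and index exactly $\ell^k\prod_{p\mid\ell}p^{v_p(k!)}$.
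\end{Cor}

\begin{Rmk}\label{rmk:Gu}
The corollary agrees with \cite{AW6} for $k=2$, with \cite{CG} for odd $\ell$ whose prime factors are all at least $k$, and with \cite{Gu} for $k=3$ and $4\nmid\ell$. For $k=3$ and $4\mid\ell$, the index stated in \cite{Gu} is half of ours. That value can be excluded by a second calculation. For $\ell=4$, a twisted bundle of rank $64$ would give a bundle $V$ on $\C P^3$ with total Chern class $(1\pm x/4)^{64}$. Then $c_1=\pm16x$, $c_2=126x^2$ and $c_3=\pm651x^3$. This contradicts Wu's formula $Sq^2c_2=c_1c_2+c_3$ modulo $2$.
\end{Rmk}

\end{document}
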